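\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title{Normalized matching and log-concavity of distributive lattices for posets of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lower order ideals of a finite poset $P$ form a distributive lattice $L(P)$. Motivated by the case of fences, Elizalde and Sagan asked for conditions on $P$ which force $L(P)$ to be rank unimodal or to have a symmetric chain decomposition. We show that, for large posets, a purely local condition is enough. If $P$ is sufficiently large and each of its elements is comparable to at most five others, then $L(P)$ has a strictly log-concave rank sequence and the normalized matching property. So it is strongly Sperner, and it has a symmetric chain decomposition whenever it is rank symmetric. The number five is best possible, since with six even unimodality fails. The same conclusions hold for the large members of any family of posets of bounded degree whose random ideals have no phase transition, in a sense which we make precise. This includes every family of bounded bandwidth. The proof constructs a rule for growing a random ideal one element at a time. Some open problems are collected in the last section.
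\end{abstract}

\begin{flushleft}
\small {\bf Keywords:} correlation decay, distributive lattice, fence, log-concave, normalized matching, order ideal, Sperner property, symmetric chain decomposition, unimodal\\[5pt]
{\bf 2020 AMS subject classification:} 06A07 (Primary) 05A20, 05D05, 06D05, 60C05 (Secondary)
\end{flushleft}

\section{Introduction}

Let $P$ be a poset with $\#P=n$ elements, and let $L(P)$ be its lattice of lower order ideals, which we simply call {\em ideals}. Every finite distributive lattice has this form. Write $L_k$ for the set of ideals of size $k$, and $r_k=\#L_k$. The {\em rank sequence} $r_0,\ldots,r_n$ is {\em strictly log-concave} if
$$
r_k^2>r_{k-1}r_{k+1}
$$
for $0<k<n$, and in that case it is unimodal. The lattice has the {\em normalized matching property}, or is {\em normal}, if for all $k$ and all $A\subseteq L_{k-1}$ we have
$$
\frac{\#A}{r_{k-1}}\le \frac{\#\{J\in L_k \mid J\supset I \text{ for some } I\in A\}}{r_k}.
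$$
A {\em symmetric chain decomposition} (SCD) is a partition of $L(P)$ into saturated chains, each running from some rank $k$ to rank $n-k$.

Normality has strong consequences, for which Engel's book~\cite{En} is a general reference. Kleitman~\cite{Kl} showed that it is equivalent to the LYM inequality. So a normal poset is {\em strongly Sperner}: no union of $t$ antichains is larger than the union of the $t$ largest ranks. Anderson and Griggs~\cite{An,Gr} proved that a normal poset with a symmetric and unimodal rank sequence has an SCD.

A general distributive lattice has none of these properties, and the known positive results depend on special structure. Products of chains are normal by the product theorem of Harper~\cite{Ha} and Hsieh and Kleitman~\cite{HK}. Stanley~\cite{St} and Proctor~\cite{Pr} obtained unimodality and the Sperner property for lattices coming from geometry and representation theory. For {\em fences}, whose Hasse diagrams are paths, unimodality was conjectured by Morier-Genoud and Ovsienko~\cite{MGO} and proved by O\u{g}uz and Ravichandran~\cite{OR}. They also showed that the lattices of {\em circular fences}, whose Hasse diagrams are cycles, are rank symmetric. Chain decompositions for fences were studied by McConville, Sagan, and Smyth~\cite{MSS}. After proving the symmetry bijectively, Elizalde and Sagan~\cite[Section 4.4]{ES} raised the general problem, which we paraphrase as follows.

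\begin{question}[\cite{ES}]\label{Q}
Which hypotheses on $P$ make the rank sequence of $L(P)$ unimodal or otherwise well behaved? Which ones give $L(P)$ a symmetric, or nearly symmetric, chain decomposition?
\end{question}

Our aim is to give an answer which assumes no algebraic or recursive structure. The {\em degree} of an element of $P$ is the number of other elements comparable to it, and the degree of $P$ is the largest of these numbers.

\begin{thm}\label{five}
\begin{enumerate}
\item[(a)] There is an $n_0$ such that, for every poset $P$ of degree at most $5$ with at least $n_0$ elements, $L(P)$ is normal and its rank sequence is strictly log-concave.
\item[(b)] There are arbitrarily large posets $P$ of degree at most $6$ for which the rank sequence of $L(P)$ is not unimodal.
\end{enumerate}
\end{thm}

Some lower bound on $n$ is needed. For example, the circular fence with two minimal elements below two maximal ones has degree $2$ and rank sequence $1,2,1,2,1$.

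Part (a) is an instance of a general criterion. For $q>0$, let $X$ be the random ideal of $P$ with distribution
$$
\mu(I)=\frac{q^{\#I}}{\sum_k r_kq^k},
$$
and let $x_v$ be the indicator of the event $v\in X$. A subposet is {\em convex} if it is the difference of two ideals. Define
$$
\chi(P,q)=\max_{Q}\ \max_{u\in Q}\ \sum_{v\in Q}\Cov(x_u,x_v),
$$
where $Q$ runs over the convex subposets of $P$ and the covariances refer to the random ideal of $Q$. Call a family of posets {\em subcritical} if their degrees are bounded and, for every $\Lambda>1$, the numbers $\chi(P,q)$ with $P$ in the family and $1/\Lambda\le q\le\Lambda$ are bounded.

\begin{thm}\label{main}
For all sufficiently large $P$ in a subcritical family, $L(P)$ is normal and its rank sequence is strictly log-concave.
\end{thm}

Say that $P$ has {\em bandwidth} at most $b$ if it can be labeled by distinct integers so that the labels of comparable elements differ by at most $b$. We will see that these posets form a subcritical family for every $b$. Together with the results of Kleitman, Anderson, and Griggs, this gives the following.

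\begin{cor}\label{cor}
Fix $b$, and let $P$ be a sufficiently large poset of degree at most $5$ or of bandwidth at most $b$. Then $L(P)$ is normal, rank log-concave, and strongly Sperner. It has an SCD if and only if its rank sequence is symmetric. In particular, it has one if $P$ is self-dual.\qed
\end{cor}

Fences and circular fences with bounded segments have bounded bandwidth. So do their products with a fixed chain, which occur in the theory of higher $q$-continued fractions~\cite{KL}. Taking disjoint unions, we also find that all high powers of an arbitrary finite distributive lattice are normal. For powers, log-concavity is due to Odlyzko and Richmond~\cite{OdR}, and asymptotic versions of the Sperner property are treated in~\cite{En}.

The closest work in method concerns independent sets of a given size in graphs of bounded degree. Jain, Perkins, Sah, and Sawhney~\cite{JPSS} proved local limit theorems for them, and Jain, Michelen, Pham, and Vuong~\cite{JMPV} proved optimal mixing of the down-up walk. Local limit theorems are the usual route to log-concavity. Normality is a different matter, since it requires an exact inequality for every set of ideals, however atypical. We borrow several tools from the study of spin systems, and credit them where they are used.

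Here is the plan of the paper. Section~\ref{ext} treats the ranks near the bottom and top of $L(P)$. In Section~\ref{gro} we construct a rule for growing a random ideal, and in Section~\ref{mid} we use it on the remaining ranks to finish the proof of Theorem~\ref{main}. Section~\ref{thr} proves Theorem~\ref{five} and the claim about bandwidth. The last section contains comments and open questions.

\section{Proof for the extreme ranks}\label{ext}

We begin with some conventions. Throughout, $P$ has degree at most $\Delta\ge1$ and $n$ is large. Components and the distance $d(u,v)$ refer to the comparability graph of $P$, with $d(u,v)=n$ for elements in different components. An element $v\notin I$ is {\em addable} to the ideal $I$ if $I+v:=I\cup\{v\}$ is an ideal. Each element outside $I$ lies weakly above an addable one, so
\begin{equation}\label{add}
I \text{ has at least } (n-\#I)/(\Delta+1) \text{ addable elements.}
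\end{equation}
The letters $c$ and $C$ denote positive constants which may change from line to line. In this section they depend only on $\Delta$.

\begin{prop}\label{sparse}
There is a $\delta=\delta(\Delta)>0$ such that the normalized matching inequalities hold between $L_k$ and $L_{k+1}$ for $0\le k\le\delta n$, and $r_k^2>r_{k-1}r_{k+1}$ for $1\le k\le\delta n$.
\end{prop}

\begin{proof}
Let each element of an ideal $J$ divide one unit of weight equally among the maximal elements of $J$ weakly above it. Write $w(J-u,J)$ for the amount received by $u$. Then $1\le w\le\Delta+1$ and $\sum_u w(J-u,J)=\#J$. Put $W(I)=\sum_v w(I,I+v)$. The average of $W$ on $L_k$ is
$$
W_k=(k+1)r_{k+1}/r_k .
$$
Since $w(I,I+v)$ depends only on the part of $I$ within distance $3$ of $v$, adding an element to $I$ changes $W(I)$ by at most $C$. We will correct $w$ so as to make $W$ constant.

A {\em swap} $y\to z$ replaces $I\in L_k$ by a different ideal $I-y+z$. Consider the continuous-time walk on $L_k$ which makes each possible swap at rate $1$. Its stationary distribution is uniform. Let $M=8\Delta(\Delta+1)$, and let $\ell(u)=M^{h}$ where $h$ is the length of the longest chain with top $u$. Give $L_k$ the metric $\sum_{u\in I\sd I'}\ell(u)$. This is a path metric for swaps, because a maximal element of $I\setminus I'$ can always be swapped for a minimal element of $I'\setminus I$.

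Suppose $I=H+u$ and $I'=H+u'$, and couple their moves as follows. Call $z$ {\em fresh} if it is minimal in $P$ and not in $I\cup I'$.
\begin{enumerate}
\item For each fresh $z$, perform $u\to z$ and $u'\to z$ together. This makes the ideals equal. For small $\delta$ there are at least $n/(2\Delta+2)$ such moves.
\item Perform each swap which is possible for both ideals in both. This preserves the distance.
\item Perform all other swaps separately.
\end{enumerate}
Consider a swap $y\to z$ of the third kind in $I$. If $z$ is fresh then $y<u'$. There are at most $\Delta n$ such swaps, and each increases the distance by at most $2\ell(u')/M$. If $z$ is not fresh, then it equals $u'$ or is comparable to an element of $I$. Furthermore, one of $y=u$, $y<u'$, $z=u'$, $z>u$ must hold. So there are at most $Ck$ such swaps, and each costs at most $C$. The same applies to $I'$. Hence the distance has drift at most
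$$
-\frac{n}{4\Delta+4}\,\bigl(\ell(u)+\ell(u')\bigr)+Ck\le -cn\bigl(\ell(u)+\ell(u')\bigr)
$$
when $\delta$ is small. By path coupling~\cite{BD}, the semigroup $e^{t\mathcal L}$ of the walk multiplies Lipschitz constants by at most $e^{-cnt}$. Therefore
$$
p=\int_0^\infty (e^{t\mathcal L}W-W_k)\,dt
$$
satisfies $\mathcal Lp=W_k-W$ and changes by at most $C/n$ under a swap.

For $I\subset J$ with $I\in L_k$ and $J\in L_{k+1}$, define
$$
w'(I,J)=w(I,J)+\sum_{I'\in L_k,\ I'\subset J}\bigl(p(I')-p(I)\bigr).
$$
These weights are at least $1-Ck/n>0$. Their sum at each $J$ is $k+1$, and their sum at each $I$ is $W(I)+\mathcal Lp(I)=W_k$. Double counting now gives the normalized matching inequalities.

The weights also couple the uniform distributions on consecutive ranks along covers. So $W_k\le W_{k-1}+C$, while $W_{k-1}\ge cn$ by~\eqref{add}. Thus
$$
\frac{r_{k-1}r_{k+1}}{r_k^2}=\frac{k}{k+1}\cdot\frac{W_k}{W_{k-1}}\le\frac{k}{k+1}\Bigl(1+\frac Cn\Bigr)<1
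$$
for $1\le k\le\delta n$, provided $\delta$ is small.
\end{proof}

Applying the proposition to the dual of $P$ takes care of the top ranks.

\section{A growth rule for random ideals}\label{gro}

In this section and the next, $P$ belongs to a fixed subcritical family and $\delta<1/2$ is as in Proposition~\ref{sparse}. Let $m(q)=\E\,\#X$. A given element is maximal in $X$ with probability at most $q$, so $m(q)\le(\Delta+1)qn$. Dually, $n-m(q)\le(\Delta+1)n/q$. We may therefore fix $\Lambda>1$ such that
\begin{equation}\label{Lam}
m(1/\Lambda)<\delta n/4\qquad\text{and}\qquad m(\Lambda)>(1-\delta/4)n .
\end{equation}
From now on $1/\Lambda\le q\le\Lambda$. All constants, and all $O$ and $o$ estimates, depend only on the family.

\subsection{Correlations}

A {\em pinning} $\sigma$ prescribes the values of some of the $x_v$, consistently with at least one ideal. The elements whose values are not determined by $\sigma$ are {\em free}. They form a convex subposet, and conditioning on $\sigma$ gives the random ideal of that subposet. We use superscripts for this conditioning. Putting a free element $w$ into an ideal, or taking it out, requires changing at most $\Delta+1$ elements. So both values of $x_w$ have probability at least $c$.

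We will use a version of van den Berg's switching argument~\cite{vdB}. Suppose $I,I'$ are ideals with $u\in I'\setminus I$, and let $D$ be the component of $I\sd I'$ containing $u$. No element of $I\setminus I'$ is comparable to an element of $I'\setminus I$. So $D\subseteq I'\setminus I$, and $(I,I')\mapsto(I'\setminus D,I\cup D)$ is a weight-preserving involution on such pairs of ideals. For any function $F$ on $L(P)$ this gives
\begin{equation}\label{switch}
\Cov(F,x_u)=\sum_{I\not\ni u,\ I'\ni u}\mu(I)\mu(I')\bigl(F(I\cup D)-F(I)\bigr).
\end{equation}
The same holds under any pinning. In particular, $\Cov^\sigma(x_u,x_v)\ge0$.

For a free element $w$, let $\sigma^0$ and $\sigma^1$ extend $\sigma$ by $x_w=0$ and $x_w=1$. The involution shows that the corresponding random ideals can be coupled so that $X^0\subseteq X^1$. Write $p=\E^\sigma x_w$ and
$$
\eta_v=\E^{\sigma^1}x_v-\E^{\sigma^0}x_v=\frac{\Cov^\sigma(x_w,x_v)}{p(1-p)} .
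$$
Subcriticality provides a constant $C_0$ with
\begin{equation}\label{C0}
\E\,\#(X^1\setminus X^0)=\sum_v\eta_v\le C_0 .
\end{equation}
Let $\kappa^\sigma(u,v,w)$ be the third joint cumulant of $x_u,x_v,x_w$, that is, the expected product of the three centered variables. Conditioning on $x_w$ gives
\begin{align}
\Cov^\sigma(F,H)&=(1-p)\Cov^{\sigma^0}(F,H)+p\Cov^{\sigma^1}(F,H)+\Cov^\sigma(F,x_w)\bigl(\E^{\sigma^1}H-\E^{\sigma^0}H\bigr),\label{tot2}\\
\frac{\kappa^\sigma(u,v,w)}{p(1-p)}&=\Cov^{\sigma^1}(x_u,x_v)-\Cov^{\sigma^0}(x_u,x_v)+(1-2p)\eta_u\eta_v .\label{tot3}
\end{align}

The bound~\eqref{C0} improves itself to exponential decay. The first estimate below is a case of a theorem of Chen, Feng, Guo, Zhang, and Zou~\cite{CFGZZ}, and we adapt their recursion to obtain the second. See also Shao and Shi~\cite{SS}.

\begin{lem}\label{decay}
There is a constant $\gamma>0$ such that, for every pinning $\sigma$ and every $w$,
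$$
\sum_v e^{\gamma d(w,v)}\Cov^\sigma(x_w,x_v)\le C
\qquad\text{and}\qquad
\sum_{u,v}e^{\gamma d(w,u)+\gamma d(w,v)}|\kappa^\sigma(u,v,w)|\le C .
$$
\end{lem}

\begin{proof}
Both sums vanish unless $w$ is free. Let $R=\lceil4C_0\rceil$ and define $\gamma$ by $e^{2\gamma R}=2$. Let $M_1$ and $M_2$ be the maxima, over all $\sigma$ and free $w$, of
$$
\sum_ve^{\gamma d(w,v)}\eta_v\qquad\text{and}\qquad
\sum_{u,v}e^{\gamma d(w,u)+\gamma d(w,v)}\bigl|\Cov^{\sigma^1}(x_u,x_v)-\Cov^{\sigma^0}(x_u,x_v)\bigr| .
$$
By~\eqref{tot3} it suffices to bound these two numbers.

By~\eqref{C0}, some sphere $S$ about $w$ with radius between $1$ and $R$ has $\sum_{v\in S}\eta_v\le1/4$. Let $B$ be the closed ball of that radius. Given $\sigma$ and the values on $S$, the configuration outside $B$ is independent of the one inside. Pass from $X^0$ to $X^1$ by adding elements in the order of a linear extension. The values on $S$ then change one at a time, and the expected number of changes is at most $1/4$. Each change compares two pinnings which differ at one element $w'$, and $d(w,w')\le R$. Treating $v\in B$ and $v\notin B$ separately, we get
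$$
M_1\le e^{\gamma R}C_0+\tfrac14e^{\gamma R}M_1,
$$
so $M_1\le C$.

Now let $\beta$ be the configuration on $B$. For $i=0,1$ we have
$$
\Cov^{\sigma^i}(x_u,x_v)=\E^{\sigma^i}\Cov^\sigma(x_u,x_v\mid\beta)+\Cov^{\sigma^i}\bigl(\E^\sigma[x_u\mid\beta],\E^\sigma[x_v\mid\beta]\bigr).
$$
The conditional covariance in the first term vanishes unless $u,v\notin B$, and then it depends only on the values on $S$. As above, these terms contribute at most $\frac14e^{2\gamma R}M_2=M_2/2$. The second term has absolute value at most $o_uo_v$, where $o_u$ is the difference between the values of $\E^\sigma[x_u\mid\beta]$ at the largest and smallest possible $\beta$. These two configurations are joined by at most $\#B$ single changes. So $\sum_ue^{\gamma d(w,u)}o_u\le\#B\,e^{\gamma R}M_1\le C$. Therefore $M_2\le M_2/2+C$.
\end{proof}

For a matrix $M$ indexed by $P$, let $\|M\|$ be the largest row or column sum of the numbers $e^{\gamma d(u,v)}|M(u,v)|$. This norm is submultiplicative. Define
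$$
\Psi^\sigma(u,v)=\frac{\Cov^\sigma(x_u,x_v)}{\Var^\sigma(x_u)},\qquad
\Gamma^\sigma(u,w)=\Cov^\sigma(x_u,x_w)+\sum_v|\kappa^\sigma(u,v,w)|,
$$
where row $u$ of $\Psi^\sigma$ is zero if $u$ is not free. Thus $\Psi^\sigma$ is the influence matrix of Anari, Liu, and Oveis Gharan~\cite{ALO}.

\begin{lem}\label{Psi}
We have $\|\Psi^\sigma\|\le C$, $\|\Gamma^\sigma\|\le C$, and $\sum_v|\partial_q\Psi^\sigma(u,v)|\le C$. If $w$ is free, then $0\le\Psi^{\sigma^i}\le C\Psi^\sigma$ entrywise for $i=0,1$, and
$$
\sum_v\bigl|\Psi^{\sigma^1}(u,v)-\Psi^{\sigma^0}(u,v)\bigr|\le C\,\Gamma^\sigma(u,w).
$$
\end{lem}

\begin{proof}
Nonzero variances are at least $c$, and $q\,\partial_q\Cov^\sigma(x_u,x_v)=\sum_w\kappa^\sigma(u,v,w)$. So the first three bounds follow from Lemma~\ref{decay}. The entrywise bound holds because all terms of~\eqref{tot2} are nonnegative when $F=x_u$ and $H=x_v$.

Consider the last inequality. If $u$ is free for both $\sigma^0$ and $\sigma^1$, then its two variances differ by at most $\eta_u\le C\,\Gamma^\sigma(u,w)$, and we are done by~\eqref{C0} and~\eqref{tot3}. If $u$ is free for just one of them, then $\eta_u\ge c$ and the left side is at most $C$. Otherwise the left side is zero.
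\end{proof}

\subsection{Revealing a random ideal}

Put $\nabla_vF(I)=F(I+v)-F(I)$ if $v$ is addable to $I$, and $\nabla_vF(I)=0$ otherwise. Let
$$
\Inf F=\sum_v\E|\nabla_vF| .
$$
Call a function $H$ on $L(P)$ {\em $\lambda$-Lipschitz} if $|\nabla_vH|\le\lambda$ for all $v$.

We will reveal the elements of $X$ in random order, as in the localization schemes of Chen and Eldan~\cite{CE}. Give each $v$ an exponential time $\tau_v$ of mean $1$, independently of each other and of $X$. Let $\sigma_t$ pin the elements with $\tau_v\le t$ to their values in $X$. We use a subscript $t$ in place of the superscript $\sigma_t$.

The process is stopped at a constant time $T$, chosen as follows. Let $K(v)$ be the component of $v$ in the set of elements not revealed by time $T$, with $K(v)=\emptyset$ if $v$ is revealed. Put
$$
Z_v=(8\Lambda e^\gamma)^{\#K(v)},
$$
and fix $\nu\ge1$ with $e^{\nu\gamma/2}\ge2\Delta$. At most $\Delta^{2s}$ connected sets of size $s$ contain $v$, and each stays unrevealed with probability $e^{-Ts}$. So we can fix $T$ with $\E Z_v^\nu\le2$ for all $v$. Given $\sigma_T$, the configurations on different components $K$ are independent. Each possible configuration on $K$ has probability at least $(2\Lambda)^{-\#K}$.

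The covariance lost through revealing can be restored exactly by a linear function. Given $H$, let $y_t(w)=\E^{\sigma_t^1}H-\E^{\sigma_t^0}H$ for free $w$, and $y_t(w)=0$ otherwise. Given a vector $a_0$, let $a_t$ solve
\begin{equation}\label{ode}
\dot a_t=y_t+\Psi_ta_t .
\end{equation}
Each free element is revealed at rate $1$. By~\eqref{tot2}, this decreases $\Cov_t(F,H+a_t\cdot x)$ at the expected rate $\Cov_t(F,(y_t+\Psi_ta_t)\cdot x)$, which the motion of $a_t$ cancels. Therefore
\begin{equation}\label{restore}
\Cov(F,H+a_0\cdot x)=\E\Cov_T(F,H+a_T\cdot x).
\end{equation}

\begin{prop}\label{ineq}
If $0\le F\le1$ and $H$ is $\lambda$-Lipschitz, then
$$
\Var F\le C\Inf F\qquad\text{and}\qquad|\Cov(F,H)|\le C\lambda\Inf F .
$$
\end{prop}

\begin{proof}
Let $\osc_KF$ be the difference between the largest and smallest values of $F$ as the configuration on an unrevealed component $K$ varies, all else being fixed. Averaging a function $H'$ over one component at a time shows that
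\begin{equation}\label{osc}
|\Cov_T(F,H')|\le\sum_K(\max\osc_KH')\ \E_T\osc_KF .
\end{equation}
Any two configurations on $K$ are joined by a path of covers, so
$$
\E_T\osc_KF\le(2\Lambda)^{\#K}\sum_{v\in K}\E_T|\nabla_vF|.
$$
The components are independent of $X$. Hence
$$
\E\sum_K\#K\ \E_T\osc_KF\le\sum_v\E Z_v\ \E|\nabla_vF|\le2\Inf F .
$$

Take $a_0=0$. By~\eqref{C0} the entries of $y_t$ are at most $C_0\lambda$ in absolute value, so $H'=H+a_T\cdot x$ is $C\lambda$-Lipschitz. The second inequality now follows from~\eqref{restore} and~\eqref{osc}.

Taking $H'=F$ in~\eqref{osc} gives $\E\Var_TF\le2\Inf F$. The covariance matrix of the $x_w$ has eigenvalues at most $C$ under any pinning, so $\sum_w\Cov_t(F,x_w)^2\le C\Var_tF$. By~\eqref{tot2} it follows that $\frac d{dt}\E\Var_tF\ge-C\,\E\Var_tF$. Thus $\Var F\le e^{CT}\,\E\Var_TF$, which proves the first inequality.
\end{proof}

We can now construct the growth rule. One should think of $\alpha_v(I)$ as the rate at which $v$ is added to $I$ as $\log q$ increases. For example, if $P$ is an antichain then the construction gives $\alpha_v(I)=q/(1+q)$ for all $v\notin I$.

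\begin{prop}\label{rates}
There are numbers $\alpha_v(I)$, depending on $q$, with the following properties.
\begin{enumerate}
\item[(a)] We have $c\le\alpha_v(I)\le C$ if $v$ is addable to $I$, and $\alpha_v(I)=0$ otherwise.
\item[(b)] For every $F$ we have $\Cov(F,\#X)=\sum_v\E[\alpha_v\nabla_vF]$.
\item[(c)] We have $|\partial_q\alpha_v(I)|\le C$.
\item[(d)] Fix $I$. Let $G(v,w)=|\alpha_v(I\sd\{w\})-\alpha_v(I)|$ if $I\sd\{w\}$ is an ideal, and $G(v,w)=0$ otherwise. Then all row and column sums of $e^{\gamma d(v,w)/2}G(v,w)$ are at most $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Use~\eqref{restore} with $H=0$ and $a_0=(1,\ldots,1)$. Since $\Psi_t\ge0$, the entries of $a_t$ lie between $1$ and $C$ for $t\le T$. They depend only on the times and on the revealed part of $X$. Write $a_t(u;I)$ for entry $u$ when $X=I$.

For $u$ in an unrevealed component $K$, apply~\eqref{switch} to the conditional distribution on $K$. Expand each difference $F(I\cup D)-F(I)$ by adding the elements of $D$ in the order of a fixed linear extension. This gives
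$$
\Cov_T(F,x_u)=\sum_{v\in K}\E_T[f_{u,v}\nabla_vF].
$$
Here $f_{u,v}(J)$ is the total probability of the pairs whose path uses the step from $J$ to $J+v$, divided by the probability of $J$, with everything restricted to $K$. So $f_{u,v}(J)$ depends only on the part of $J$ within distance $1$ of $K$, and
$$
0\le f_{u,v}\le(2\Lambda)^{\#K},\qquad|\partial_qf_{u,v}|\le3\Lambda\,\#K\,f_{u,v}.
$$
Define
$$
\alpha_v(I)=\E\sum_{u\in K(v)}a_T(u;I)\,f_{u,v}(I),
$$
where the expectation is over the times only.

Part (b) is~\eqref{restore}, and the upper bound in (a) follows from $\E Z_v\le2$. With probability at least $c$ we have $K(v)=\{v\}$, and then $f_{v,v}(I)=q/(1+q)$ if $v$ is addable. This gives the lower bound. Differentiating~\eqref{ode} in $q$ and using Lemma~\ref{Psi} shows that $|\partial_qa_T(u;I)|\le C$, and (c) follows.

For (d), run the process with $X=I$ and define three nonnegative matrices. Let $N(v,u)=(4\Lambda)^{\#K(v)}$ if $u\in K(v)$, and let $\Theta(u,w)=1$ if $d(u,w)\le1$, all other entries being zero. Let $Y=Y_T$, where
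$$
\dot Y_t=C_1(\Psi_tY_t+\Gamma_t),\qquad Y_0=0,
$$
and $C_1$ is a large constant. Then $\|Y\|\le C$ always. We claim that, entrywise,
\begin{equation}\label{GNY}
G\le C\,\E[N(Y+\Theta)].
\end{equation}

Suppose $I'=I\sd\{w\}$ is an ideal. The factors $f_{u,v}$ change only if $w$ is within distance $1$ of $K(v)$, and this accounts for the term $N\Theta$. To handle the change in $a_T$, let a hat denote the result of setting $\tau_w=\infty$. The pinnings $\hat\sigma_t$ are the same for $I$ and $I'$, and they leave $w$ free. The true pinnings for $I$ and $I'$ equal $\hat\sigma_t$ before time $\tau_w$, and afterward they are its two extensions to $w$. Subtract the two copies of~\eqref{ode} and apply Lemma~\ref{Psi}. Comparison with the equation for $\hat Y_t$ gives
$$
|a_T(u;I)-a_T(u;I')|\le\hat Y(u,w).
$$
Also $N\le\hat N$, since components can only grow when $w$ is not revealed. So the change in $a_T$ contributes at most $\E[(\hat N\hat Y)(v,w)]$. The quantity inside this expectation is independent of $\tau_w$, and it equals $(NY)(v,w)$ when $\tau_w>T$. Hence the expectation is at most $e^T\E[(NY)(v,w)]$, which proves~\eqref{GNY}.

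The matrix $N$ is symmetric, and $\sum_ue^{\gamma d(v,u)}N(v,u)\le Z_v$. So the weighted sum of row $v$ of $G$ is at most $C\,\E Z_v$. The weighted sum of column $w$ is at most
$$
C\,\E\max_u Z_ue^{-\gamma d(u,w)/2}\le C\Bigl(\sum_u\E Z_u^\nu\,(2\Delta)^{-d(u,w)}\Bigr)^{1/\nu}\le C,
$$
as required.
\end{proof}

\section{Proof for the middle ranks}\label{mid}

\subsection{A chain which nearly preserves uniformity}

We have $q\,m'(q)=\Var\#X$, which lies between $cn$ and $Cn$. By~\eqref{Lam}, for each integer $j$ with $\delta n/4\le j\le(1-\delta/4)n$ there is a $q_j\in[1/\Lambda,\Lambda]$ with $m(q_j)=j$. Furthermore
\begin{equation}\label{qj}
c/n\le q_{j+1}-q_j\le C/n .
\end{equation}
All ranks in this subsection lie in that range.

Let $U(I)=\sum_v\alpha_v(I)$. Then $cn\le U(I)\le Cn$ by~\eqref{add}. By Proposition~\ref{rates}, we have $|\partial_qU|\le Cn$, and adding an element changes $U$ by at most $C$. Taking $F$ in part (b) to be the indicator of an ideal $J\in L_j$ gives
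\begin{equation}\label{bal}
\sum_u\alpha_u(J-u)=q_j\,U(J)\qquad\text{when }q=q_j .
\end{equation}
Here and below, a sum involving $J-u$ is over the maximal elements $u$ of $J$.

Define a Markov chain which moves from $I\in L_{j-1}$ to $I+v$ with probability
$$
\pi_v(I)=\alpha_v(I)/U(I),\qquad\text{evaluated at }q=q_j .
$$
Every cover receives a probability between $c/n$ and $C/n$. Let $\inn(J)=\sum_u\pi_u(J-u)$. Expanding $1/U(J-u)$ about $1/U(J)$ and using~\eqref{bal}, we find for $J\in L_j$ that
\begin{equation}\label{in}
\inn(J)=q_j+\frac{g(J,q_j)}{n}+O(n^{-2}),
\end{equation}
where
$$
g(J,q)=\frac{n}{U(J)^2}\sum_u\alpha_u(J-u)\bigl(U(J)-U(J-u)\bigr).
$$
Note that $|g|\le C$. Let $g_j$ be the average of $g(J,q_j)$ over $L_j$. The sum of $\inn(J)$ over $L_j$ is $r_{j-1}$, so
\begin{equation}\label{rho}
\rho_j:=\frac{r_{j-1}}{r_j}=q_j+\frac{g_j}{n}+O(n^{-2}).
\end{equation}
In particular, $\inn(J)/\rho_j=1+O(1/n)$ for every $J$. This has the following consequence.
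\begin{enumerate}
\item[(U)] If the chain starts from the uniform distribution on a rank and runs for $o(n)$ steps, then it reaches each ideal of its final rank with $1+o(1)$ times the uniform probability.
\end{enumerate}

We also need to know that the error term $g$ varies slowly.

\begin{lem}\label{cont}
If $\#(J\sd J')=o(n)$ and $|q-q'|=o(1)$, then $g(J,q)-g(J',q')=o(1)$, uniformly.
\end{lem}

\begin{proof}
We first claim that, if $I$ and $I'$ agree within distance $R$ of $v$, then
\begin{equation}\label{loc}
|\alpha_v(I)-\alpha_v(I')|\le Ce^{-\gamma R/2}.
\end{equation}
One can pass from either ideal to $I\cup I'$ in at most $\Delta+1$ stages, each of which adds a set of simultaneously addable elements. In a given stage, add each of these elements independently with probability $t$. The derivative in $t$ of the expected value of $\alpha_v$ is an expected sum of single-element differences. By the row bound in Proposition~\ref{rates}(d) its absolute value is at most $Ce^{-\gamma R/2}$, and~\eqref{loc} follows.

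Fix $\epsilon>0$. Summand $u$ in the definition of $g$ is
$$
\alpha_u(J-u)\sum_v\bigl(\alpha_v(J)-\alpha_v(J-u)\bigr).
$$
By the column bound, we change it by at most $\epsilon$ if we keep only the $v$ within a suitable constant distance of $u$. By~\eqref{loc} and Proposition~\ref{rates}(c), there is then a constant $R(\epsilon)$ such that the summands for $(J,q)$ and $(J',q')$ differ by at most $3\epsilon+o(1)$ whenever $J$ and $J'$ agree within distance $R(\epsilon)$ of $u$. This is the case for all but $o(n)$ elements $u$, and every summand is bounded. Finally, $U/n$ changes by $o(1)$.
\end{proof}

\subsection{An isoperimetric estimate}

The next lemma says that the errors in~\eqref{in}, summed over any set of ideals, are negligible compared with the boundary of that set. From here on $\delta n/2\le j\le(1-\delta/2)n$.

\begin{lem}\label{iso}
Let $A\subseteq L_{j-1}$ and $B\subseteq L_j$. Let $b$ be the number of covers $I\subset J$ between these ranks for which exactly one of $I\in A$ and $J\in B$ holds. Then
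$$
\Bigl|\sum_{J\in B}\bigl(\inn(J)-\rho_j\bigr)\Bigr|\le o(1)\,\frac bn,
$$
uniformly in $A$, $B$, and $j$.
\end{lem}

\begin{proof}
Complementing both sets preserves $b$ and changes the sign of the sum. So we may assume that $\beta:=\#B/r_j\le1/2$. Put $\zeta=b/r_j$ and $s=\lceil n^{3/4}\rceil$. We will extend the indicator of $B$ to all of $L(P)$ and apply Proposition~\ref{ineq}.

For $I\in L_i$ with $j-4s\le i\le j$, let $\Phi(I)$ be the probability that the chain started at $I$ passes through $B$. By (U), the average of $\Phi$ on $L_i$ is $(1+o(1))\beta$. For $i>j-4s$, define
$$
e_i=\frac1{r_i}\sum_{I\in L_{i-1}}\sum_v|\nabla_vΦ(I)| .
$$
We claim that
\begin{equation}\label{energy}
e_i\le C\zeta .
\end{equation}
For $I\in L_{j-1}$, the difference between $\Phi(I)$ and the indicator of $A$ is at most $C/n$ times the number of covers at $I$ counted by $b$. Since $I$ has at most $n$ covers, this gives the case $i=j$.

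Now let $i<j$, $I\in L_{i-1}$, and $J=I+v$. Using $\Phi(I)=\sum_w\pi_w(I)\Phi(I+w)$ and $\sum_w\pi_w(J)\nabla_w\Phi(J)=0$, we obtain
$$
\nabla_v\Phi(I)=\sum_{w\ne v}\pi_w(I)\,\nabla_v\Phi(I+w)+\sum_w\bigl(\pi_w(J)-\pi_w(I)\bigr)\nabla_w\Phi(J).
$$
Take absolute values and sum over $I$ and $v$. On the right, a given term $|\nabla_w\Phi(J)|$ with $J\in L_i$ has total coefficient at most
$$
\inn(J)+\sum_v|\pi_w(J)-\pi_w(J-v)| .
$$
In the last sum, the denominators $U$ of each pair differ by $O(1)$. The differences between the numerators add up to $O(1)$, by~\eqref{qj} and parts (c) and (d) of Proposition~\ref{rates}. So that sum is $O(1/n)$. By~\eqref{qj}, \eqref{in}, and~\eqref{rho}, the whole coefficient is at most $(1+C/n)\rho_{i+1}$. Thus $e_i\le(1+C/n)e_{i+1}$, which proves~\eqref{energy}.

Take $q=q_{j-2s}$. By Chebyshev's inequality, $\#X$ is at distance at least $s$ from its mean $j-2s$ with probability $O(n^{-1/2})$. Let $\theta$ be the function which is $1$ on $[j-3s,j-s]$, is $0$ outside $(j-4s,j)$, and is linear on the two remaining intervals. Put $F(I)=\theta(\#I)\Phi(I)$, extended by zero. Then
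\begin{equation}\label{InfF}
\E F=(1+o(1))\beta,\qquad \Inf F\le C\zeta+C\,\frac ns\,n^{-1/2}\beta=C\zeta+o(\beta).
\end{equation}

Along the chain, $\Phi$ is a martingale whose final value is $0$ or $1$. So the average of $\Phi(1-\Phi)$ on $L_i$ is the expected sum of the squared increments, starting from the uniform distribution on $L_i$. The increments have absolute value at most $1$. By (U) and~\eqref{energy}, this average is at most $Cs\zeta/n=o(\zeta)$. Hence
$$
\Var F\ge\beta-\beta^2-o(\beta)-o(\zeta).
$$
Combining this with~\eqref{InfF} and the first inequality of Proposition~\ref{ineq} gives
\begin{equation}\label{cheeger}
\beta\le C\zeta .
\end{equation}

Next let $\lambda=n^{-7/8}$, let $C_2$ be a bound for $|g|$, and define
$$
H(I)=\min\Bigl\{C_2,\ \min_{J\in L_j}\bigl(g(J,q_j)+\lambda\,\#(I\sd J)\bigr)\Bigr\}.
$$
This function is bounded and $\lambda$-Lipschitz. Only ideals $J$ with $\#(I\sd J)\le 2C_2/\lambda=o(n)$ affect the minimum. So Lemma~\ref{cont} gives $H(J)=g(J,q_j)+o(1)$ on $L_j$. Also, $H$ changes by at most $4s\lambda=o(1)$ in $4s$ steps of the chain. It follows from (U) that
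$$
\E H=g_j+o(1),\qquad \E[FH]=\frac1{r_j}\sum_{J\in B}g(J,q_j)+o(\beta).
$$
The second inequality of Proposition~\ref{ineq}, together with~\eqref{InfF} and~\eqref{cheeger}, now shows that
$$
\frac1{r_j}\sum_{J\in B}\bigl(g(J,q_j)-g_j\bigr)=\Cov(F,H)+o(\beta)=o(\zeta).
$$
Subtract~\eqref{rho} from~\eqref{in} and sum over $B$. The result is $o(b/n)+O(\#B/n^2)$, and $\#B\le Cb$ by~\eqref{cheeger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{sparse} and its dual, it suffices to consider $\delta n/2\le j\le(1-\delta/2)n$. Let $A\subseteq L_{j-1}$, and let $B$ be the set of ideals covering a member of $A$. In this case $b$ counts the covers from $L_{j-1}\setminus A$ into $B$. Each of them has transition probability at least $c/n$, while every transition out of $A$ ends in $B$. By Lemma~\ref{iso},
$$
\#A\le\sum_{J\in B}\inn(J)-\frac{cb}n\le\rho_j\,\#B-(c-o(1))\frac bn\le\frac{r_{j-1}}{r_j}\,\#B
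$$
for large $n$. So $L(P)$ is normal.

One step of the chain, together with (U) and Lemma~\ref{cont}, shows that $g_{j+1}-g_j=o(1)$. By~\eqref{qj} and~\eqref{rho},
$$
\rho_{j+1}-\rho_j=q_{j+1}-q_j+o(1/n)>0 .
$$
This says that $r_j^2>r_{j-1}r_{j+1}$.
\end{proof}

\section{Proof of the degree threshold}\label{thr}

\subsection{Two subcritical families}

Theorem~\ref{five}(a) follows from Theorem~\ref{main} and the next result. Its proof uses Weitz's recursion~\cite{We} for independent sets and the potential function of Li, Lu, and Yin~\cite{LLY}. Bipartite graphs with two different activities were studied by Chen, Liu, and Yin~\cite{CLY}. The point here is that posets of any height obey the bipartite recursion, provided that elements are removed in a suitable order.

\begin{prop}
The posets of degree at most $5$ form a subcritical family.
\end{prop}

\begin{proof}
Let $Q$ be a subposet of such a poset $P$. To a maximal element $v$ of $Q$ attach the probability $p$ that $v$ is in the random ideal of $Q$. To a minimal element attach the probability $p$ that it is not. An isolated element may be used in either role. In both cases put
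$$
\xi=\Bigl|q\,\partial_q\log\frac p{1-p}\Bigr|,\qquad\text{so that}\qquad|q\,\partial_q\log(1-p)|=p\,\xi .
$$

Let $v$ be maximal, and list the elements below it as $w_1,\ldots,w_t$ in the order of a linear extension. Then $w_i$ is minimal in $Q\setminus\{v,w_1,\ldots,w_{i-1}\}$, and its degree there is at most $4$. Let $p_i$ and $\xi_i$ be the numbers attached to it in that poset. An ideal of $Q$ containing $v$ comes from an ideal of $Q\setminus\{v\}$ containing every $w_i$. Therefore
\begin{equation}\label{rec}
\frac p{1-p}=q\prod_{i=1}^t(1-p_i),\qquad \xi\le1+\sum_{i=1}^tp_i\xi_i .
\end{equation}
The dual formulas hold for minimal $v$, with $1/q$ in place of $q$.

Let $m_+$ be the largest value of $\sqrt p\,\xi$ over all $Q$ and all maximal elements of degree at most $4$ in $Q$. Define $m_-$ in the same way using minimal elements. Put $\phi(z)=z/(1+z)$ and
$$
h(q)=\max_{0\le y\le1}4\sqrt{y\,\phi(q(1-y)^4)}\le4 .
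$$
Suppose $t\le4$, and let $y=(p_1+\dots+p_t)/4$. Then $\sum_i\sqrt{p_i}\le4\sqrt y$ and $p\le\phi(q(1-y)^4)$. So~\eqref{rec} gives
$$
m_+\le1+h(q)\,m_-,\qquad m_-\le1+h(1/q)\,m_+ .
$$
We have $\phi(z)\phi(z')\le\phi(\sqrt{zz'})^2$ and $(1-y)(1-y')\le(1-\sqrt{yy'})^2$. Hence $h(q)h(1/q)\le h(1)^2$. The inequality $h(1)<1$ is equivalent to $(16y-1)(1-y)^4<1$ on $[0,1]$. This holds because the left side is largest at $y=1/4$, where it equals $243/256$. Therefore $m_\pm\le5/(1-h(1)^2)$.

By~\eqref{rec} again, $\xi$ is bounded by an absolute constant for all maximal and minimal elements, including those of degree $5$. Finally, let $u\in Q$ be arbitrary. Removing the elements $w\le u$ in the order of a linear extension writes $\E x_u$ as a product of at most six factors $1-p$. So $\sum_v\Cov(x_u,x_v)=q\,\partial_q\E x_u$ is bounded by an absolute constant.
\end{proof}

\begin{prop}
For each $b\ge1$, the posets of bandwidth at most $b$ form a subcritical family.
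\end{prop}

\begin{proof}
These posets have degree at most $2b$, and the family is closed under taking subposets. Identify elements with their labels. By~\eqref{switch}, $\Cov(x_u,x_v)$ is at most the probability that $u$ and $v$ are joined by a path in $X\sd X'$, where $X$ and $X'$ are independent random ideals.

Between $u$ and $v$, choose at least $|u-v|/(2b)-2$ windows of $b$ consecutive labels, separated by gaps of $b$ labels. The path must meet every window. Removing from an ideal the filter generated by one window changes at most $3b$ elements, none of them in another window. So, whatever happens on the other windows, $X$ and $X'$ both miss this one with probability at least $c=c(b,\Lambda)$. Thus $\Cov(x_u,x_v)\le(1-c)^{|u-v|/(2b)-2}$, which has a bounded sum over $v$.
\end{proof}

\subsection{Degree six}

Our examples come from the random bipartite graphs which Dyer, Frieze, and Jerrum~\cite{DFJ} used to prove slow mixing for independent sets. The computation is theirs, and we repeat it in the language of ideals.

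\begin{proof}[Proof of Theorem~\ref{five}(b)]
Take $N$ minimal and $N$ maximal elements, and let the relations be the union of six independent uniform perfect matchings between them. An ideal of size $N$ omits some $a$ minimal elements and contains $a$ maximal ones, with no relation between these two sets. Hence
$$
\E r_N=\sum_{a\le N/2}\binom Na^2\left(\binom{N-a}a\Big/\binom Na\right)^6\le N^{O(1)}e^{N\max f},
$$
where, for $0\le y\le1/2$,
$$
f(y)=-2y\log y+10(1-y)\log(1-y)-6(1-2y)\log(1-2y).
$$
This function is concave. We have $f(2/11)<0.704$, and $f'(2/11)=2\log(117649/118098)$ lies between $-0.008$ and $0$. So $\max f<0.706$. For large $N$, some choice of the matchings therefore has $r_N<e^{0.706N}$.

For this poset, let $a=\lfloor N/65\rfloor$ and $a'=\lfloor(N-6a)/2\rfloor$. If we omit any $a$ minimal elements, then at least $N-6a$ maximal elements remain available. So
$$
r_{N+a'-a}\ge\binom Na\binom{N-6a}{a'}=N^{-O(1)}(65/32)^N>e^{0.708N}
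$$
for large $N$. Dually, the same bound holds for $r_{N-a'+a}$. Thus $r_N$ is smaller than a term on each side of it.
\end{proof}

\section{Comments and open questions}

We close with some limitations of our results and the problems they suggest.

\subsection{The exceptional posets}

We have not computed $n_0$, and the value given by the proof would be enormous. One reason is that the constant $243/256$ is so close to $1$.

\begin{question}
What is the smallest possible $n_0$ in Theorem~\ref{five}? What if $5$ is replaced by $3$ or $4$?
\end{question}

\subsection{Other chain decompositions}

Question~\ref{Q} also concerns top and bottom centered chain decompositions, in which some chains are centered half a rank above, or half a rank below, the middle. These force the two halves of the rank sequence to interlace~\cite{ES,MSS}. The theorem of Anderson and Griggs applies only in the symmetric case, so Corollary~\ref{cor} does not produce them.

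\begin{question}
Let $P$ be a large member of a subcritical family. If the rank sequence of $L(P)$ is top or bottom interlacing, must $L(P)$ have a top or bottom centered chain decomposition?
\end{question}

\subsection{Long chains}

Our degree counts all comparable elements, so fences with unbounded segments are not covered. Bounding the degree in the Hasse diagram is not enough, since the circular fences with segment lengths $1,k,1,k$ are never rank unimodal~\cite{OR}. But those posets have bounded width.

\begin{question}
Let $P$ be obtained from a poset of degree at most $5$ with no three-element chain by subdividing its covers into chains of arbitrary lengths. If $P$ has sufficiently large width, is $L(P)$ normal and rank log-concave?
\end{question}

\subsection{The Sperner threshold}

Theorem~\ref{five} shows that five is the exact threshold for unimodality and log-concavity. Our examples do not decide whether it is also the threshold for the other properties.

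\begin{question}
Are there arbitrarily large posets of degree $6$ for which $L(P)$ is not normal, or not even Sperner?
\end{question}

\end{document}
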